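\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{assumps}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\wh}{\widehat}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
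\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of the Sub-Gaussian Rate for Scatter Matrix Estimation under Elliptical Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\citet{DZ} showed that idiosyncratic-projected self-normalization (IPSN) recovers the scatter matrix of a heavy-tailed elliptical factor model, together with its leading eigenvalues and eigenvectors, at sub-Gaussian rates. We give a short proof that quotes only the inequalities of Bernstein, Weyl and Davis--Kahan. Its main step shows that all the self-normalized observations are entrywise close to Gaussian vectors, simultaneously and at the target rate. The proof needs only a second moment, and it relaxes the condition $(\log p)^{2+\gamma}=o(n)$ to $\log p=o(n)$.
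\end{abstract}

\section{Introduction}

\subsection{Heavy Tails in Elliptical Factor Models}

Consider $n$ observations in $\mathbb{R}^p$ of the form
\begin{equation}\label{model}
\by_t=\bmu+\sqrt p\,\xi_t\,\bSig_0^{1/2}\bu_t ,
\end{equation}
where the $\bu_t$ are independent and uniform on the unit sphere, the positive scalars $\xi_t$ may have heavy tails, and the scatter matrix $\bSig_0$ is scaled so that $\tr\bSig_0=p$. In a factor model, a few eigenvalues of $\bSig_0$ have order $p$ and the others are bounded. \citet{FLW} reduce estimation in such a model to three entrywise bounds: one for a pilot matrix, one for the leading eigenvalues, and one for the leading eigenvectors. They obtain these bounds under a fourth moment condition.

\subsection{Self-Normalized Estimators}

\citet{DZ} obtain the three bounds for $\bSig_0$ with $2+\varepsilon$ moments. Their IPSN estimator divides each centered observation by the length of its component orthogonal to the estimated factor space. Their main result, Theorem~1 of that paper, is the subject of this note; we refer throughout to the arXiv version of June 2024. \citet{XMWF} and \citet{XWF} have since studied other estimators for this model, based on spatial signs and on Tyler's equation.

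The original proof is the only one we know of. It uses eight lemmas, and imports the eigenvector theorem for the spatial Kendall's tau from \citet{FLW} and Gaussian eigenstructure bounds from \citet{DLZ}. It expands the squared normalizing lengths twice, once for a uniform lower bound and once for a mean square rate. It then splits the estimator into five terms and controls the hardest with empirical fourth moments.

\subsection{Our Contributions}

We show that one uniform estimate can replace these expansions. The estimated projection has error $O_p(n^{-1/2})$ with no logarithmic factor, by a variance bound for an average of matrices of unit norm. This leaves room for a maximum over the sample. A single triangle inequality, applied to lengths instead of squared lengths, then shows that every normalization is accurate at the target rate (Proposition~\ref{prop}). The bound for the pilot matrix follows using second moments only. The two spectral bounds are deterministic consequences of it, so the eigenvectors of a Gaussian sample covariance matrix never have to be studied.

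Several ideas come from earlier work. The comparison with a Gaussian sample covariance matrix, and the use of the eigenvalue equation to get entrywise bounds, are in \citet{DZ}; see \citet{FWZ} for general entrywise perturbation theory. Uniform control of normalizing weights is the method of \citet{ZCS} and \citet{GLN} for Tyler's estimator. The eigenvectors of the population Kendall's tau are described in \citet[Proposition~2.1]{HL}, its spiked spectrum in \citet[Lemma~3.1]{YHZ}, and its use for estimating the factor space in \citet{HKYZ}. We prove the few facts about it that we need.

Section~\ref{main} states the results and Section~\ref{conc} concludes. Section~\ref{proofs} contains the main argument, and the Appendix proves its three probabilistic lemmas.

We write $\|\cdot\|_2$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. Positive constants $c$ and $C$ are independent of $n$ and $p$ and may change between occurrences.

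\section{Main Results}\label{main}

\subsection{Settings and Assumptions}

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\bSig_0$, with orthonormal eigenvectors $\bGam=(\phi_1,\dots,\phi_p)$.

\begin{assumps}\label{A1}
The $\xi_t$ are i.i.d.\ and independent of $(\bu_t)$, with $\xi_t\ge c$ almost surely and $E(\xi_t^2)\le C$.
\end{assumps}
\begin{assumps}\label{A2}
The diagonal entries of $\bSig_0$ are at most $C$. Equivalently, $\|\bSig_0\|_{\max}\le C$.
\end{assumps}
\begin{assumps}\label{A3}
For a fixed known $K\ge1$ and a constant $\delta>0$, we have $\lambda_k\ge\delta p$ for $k\le K$ and $\delta\le\lambda_k\le1/\delta$ for $k>K$.
\end{assumps}
These conditions are implied by Assumptions 1--3 of \citet{DZ}. Put $\bGam_K=(\phi_1,\dots,\phi_K)$, $\bLam_K=\diag(\lambda_1,\dots,\lambda_K)$, and
\[
\bQ=\bI-\bGam_K\bGam_K^T,\qquad
\sigma=\frac1p\sum_{k>K}\lambda_k,\qquad
\omega_n=\sqrt{\frac{\log p}{p}}+\sqrt{\frac{\log p}{n}} .
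\]
Note that $\delta/2\le\sigma\le1$ for large $p$. We may take $\bu_t=\bz_t/\|\bz_t\|_2$, where the $\bz_t$ are i.i.d.\ $N(0,\bI)$ and independent of $(\xi_t)$. Then \eqref{model} reads
\begin{equation}\label{gauss}
\by_t=\bmu+\rho_t\bg_t,\qquad
\bg_t=\bSig_0^{1/2}\bz_t\sim N(0,\bSig_0),\qquad
\rho_t=\frac{\sqrt p\,\xi_t}{\|\bz_t\|_2}.
\end{equation}

\subsection{The IPSN Estimator}

We recall the construction of \citet{DZ}.

\medskip\noindent{\bf Step I. Centering.}
Let $\Psi_H(x)=\min(H,\max(-H,x))$, where $H\to\infty$ and $H=O(\sqrt{n/\log p})$. For each $i$, let $\wh\mu_i$ be any root of $\sum_t\Psi_H(y_{it}-\wh\mu_i)=0$.

\medskip\noindent{\bf Step II. Self-normalization.}
The spatial Kendall's tau matrix is
\[
\wh\bT=\binom n2^{-1}\sum_{s<t}\bh_{st},\qquad
\bh_{st}=\frac{(\by_s-\by_t)(\by_s-\by_t)^T}{\|\by_s-\by_t\|_2^2}.
\]
Let $\wh\bQ$ be the projection onto the orthogonal complement of its $K$ leading eigenvectors. (In the original notation, $\wh\bQ=\wh{\mathbf P}_I^T\wh{\mathbf P}_I$.) Set
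\[
\wh\bX_t=\frac{\sqrt p\,(\by_t-\wh\bmu)}{\|\wh\bQ(\by_t-\wh\bmu)\|_2}.
\]

\noindent{\bf Step III. Pilot estimators.}
Let $\wh\bSig_0$ be the multiple of $\sum_t\wh\bX_t\wh\bX_t^T$ that has trace $p$. Its $K$ leading eigenvalues and eigenvectors form $\wh\bLam_K=\diag(\wh\lambda_1,\dots,\wh\lambda_K)$ and $\wh\bGam_K$.

\subsection{Theoretical Properties}

From now on, Assumptions \ref{A1}--\ref{A3} are in force and
\begin{equation}\label{growth}
n,p\to\infty,\qquad \log p=o(n),\qquad \log n=O(\log p).
\end{equation}
In particular $\omega_n\to0$. The first result says that self-normalization recovers each Gaussian vector in \eqref{gauss}, entry by entry.

\begin{prop}\label{prop}
There is a random variable $\kappa=O_p(\omega_n)$ such that
\[
|\sqrt\sigma\,\wh X_{it}-g_{it}|\le\kappa\,(1+|g_{it}|)\qquad\text{for all }i\le p,\ t\le n .
\]
\end{prop}

The main theorem follows from it.

\begin{thm}\label{thm}
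Under Assumptions \ref{A1}--\ref{A3} and \eqref{growth}, there is a random orthogonal $K\times K$ matrix $\bO$ such that
\begin{align}
\|\wh\bSig_0-\bSig_0\|_{\max}&=O_p(\omega_n),\label{r1}\\
\|\wh\bLam_K\bLam_K^{-1}-\bI\|_{\max}&=O_p(\omega_n),\label{r2}\\
\|\wh\bGam_K-\bGam_K\bO\|_{\max}&=O_p(\omega_n/\sqrt p).\label{r3}
\end{align}
If the leading eigenvalues are separated, in the sense that
\begin{equation}\label{gap}
\lambda_k-\lambda_{k+1}\ge cp\qquad\text{for }1\le k<K,
\end{equation}
then \eqref{r3} holds with $\bO=\bI$ after the signs of the columns of $\wh\bGam_K$ are chosen suitably.
\end{thm}

These are the three rates in Theorem 1 of \citet{DZ}, under weaker moment and growth conditions. That theorem is printed with $\bO=\bI$ and without \eqref{gap}. Condition \eqref{gap} is void for $K=1$. For $K\ge2$, separation is implicit in the original use of the $\sin\theta$ theorem, and without it no estimator satisfies the printed bound.

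To see this, take $K=2$, $p$ even, $\bmu=\mathbf 0$, $\xi_t$ uniform on $[1,2]$, and
\[
\bSig_0=\tfrac12\bI+(\tfrac p4+\tau)\phi_1\phi_1^T+(\tfrac p4-\tau)\phi_2\phi_2^T,\qquad 0<\tau<1 .
\]
With $\ba=(1,\dots,1)^T/\sqrt p$ and $\bb=(1,-1,\dots,1,-1)^T/\sqrt p$, let $(\phi_1,\phi_2)$ be either $(\ba,\bb)$ or $(\ba+\bb,\ba-\bb)/\sqrt2$. Both models satisfy the original assumptions. As $\tau\downarrow0$ with $n,p$ fixed, the two densities of the sample converge almost everywhere to the same density. By Scheff\'e's lemma, some $\tau=\tau_{n,p}>0$ puts them within $1/n$ in total variation. The two choices of $\phi_1$ are $45^\circ$ apart, so no estimator of $\pm\phi_1$ is $\ell_2$-consistent in both models. The printed bound would imply such consistency.

\section{Conclusion}\label{conc}

The sub-Gaussian rates of IPSN come from one uniform Gaussian approximation followed by deterministic perturbation bounds. \citet{DZ} deduce the rates of their thresholded estimators from the pilot bounds, using the generic POET theorem of \citet{FLW} and a separate estimate of $E(\xi_t^2)$. Theorem~\ref{thm} supplies the same input to that deduction.

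\section{Proofs}\label{proofs}

\subsection{Lemmas}

The first two lemmas are standard and are the only results we quote.

\begin{lem}[Bernstein; {\citealp[Theorem 2.10]{BLM}}]\label{bern}
Let $W_1,\dots,W_m$ be independent, with $\sum_jE|W_j|^k\le k!\,v\,b^{k-2}$ for every integer $k\ge2$. Then for each $L>0$, with probability at least $1-2e^{-L}$,
\[
\Big|\sum_j(W_j-EW_j)\Big|\le2\sqrt{vL}+bL .
\]
\end{lem}

\begin{lem}[Weyl; Davis--Kahan as in {\citealp[Theorem 2]{YWS}}]\label{dk}
Let $\bA$ and $\wh\bA$ be symmetric. Their ordered eigenvalues differ by at most $\|\wh\bA-\bA\|_2$. Let $\bV$ and $\wh\bV$ consist of orthonormal eigenvectors of $\bA$ and $\wh\bA$ for the same $m$ consecutive positions in this order. If these $m$ eigenvalues of $\bA$ are at distance at least $G>0$ from its other eigenvalues, then for some orthogonal $m\times m$ matrix $\bO$,
\[
\|\wh\bV-\bV\bO\|_2\le\sqrt{8m}\,\|\wh\bA-\bA\|_2/G .
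\]
\end{lem}

The next three lemmas are proved in the Appendix. Write $\bS=n^{-1}\sum_t\bg_t\bg_t^T$.

\begin{lem}\label{Lmu}
$\|\wh\bmu-\bmu\|_{\max}=O_p(\omega_n)$.
\end{lem}

\begin{lem}\label{Lg}
With probability tending to one, $\|\bS-\bSig_0\|_{\max}\le C\omega_n$ and, for all $t\le n$,
\[
\|\bz_t\|_2^2\le Cp,\qquad
\big|\|\bQ\bg_t\|_2^2-p\sigma\big|\le Cp\,\omega_n,\qquad
\|\bg_t\|_2^2\le Cp\log p .
\]
\end{lem}

\begin{lem}\label{LQ}
$\|\wh\bQ-\bQ\|_2=O_p(n^{-1/2})$.
\end{lem}

\subsection{Proof of Proposition \ref{prop}}

Let $\bd_t=(\bmu-\wh\bmu)/\rho_t$, so that $\by_t-\wh\bmu=\rho_t(\bg_t+\bd_t)$. The factor $\rho_t$ cancels in $\wh\bX_t$:
\[
\sqrt\sigma\,\wh\bX_t=w_t(\bg_t+\bd_t),\qquad
w_t=\frac{\sqrt{p\sigma}}{\|\wh\bQ(\bg_t+\bd_t)\|_2}.
\]
By Assumption \ref{A1} and Lemma \ref{Lg}, $\min_t\rho_t\ge c$ with probability tending to one. Hence $\max_t\|\bd_t\|_{\max}=O_p(\omega_n)$ by Lemma \ref{Lmu}. The triangle inequality and Lemmas \ref{Lg} and \ref{LQ} give
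\begin{align*}
\max_t\Big|\|\wh\bQ(\bg_t+\bd_t)\|_2-\|\bQ\bg_t\|_2\Big|
&\le\max_t\|\bd_t\|_2+\|\wh\bQ-\bQ\|_2\max_t\|\bg_t\|_2\\
&=O_p(\sqrt p\,\omega_n).
\end{align*}
Lemma \ref{Lg} also gives $\|\bQ\bg_t\|_2=\sqrt{p\sigma}\,(1+O_p(\omega_n))$ uniformly in $t$. Therefore $\max_t|w_t-1|=O_p(\omega_n)$. Since
\[
\sqrt\sigma\,\wh\bX_t-\bg_t=(w_t-1)\bg_t+w_t\bd_t ,
\]
we can take $\kappa=\max_t\big(|w_t-1|+w_t\|\bd_t\|_{\max}\big)$. \qed

\subsection{Proof of Theorem \ref{thm}}

\noindent{\bf The pilot matrix.}
Let $\bM=(\sigma/n)\sum_t\wh\bX_t\wh\bX_t^T$. By Proposition \ref{prop},
\[
|\sigma\wh X_{it}\wh X_{jt}-g_{it}g_{jt}|
\le(2\kappa+\kappa^2)(1+|g_{it}|)(1+|g_{jt}|)
\le(2\kappa+\kappa^2)(2+g_{it}^2+g_{jt}^2).
\]
Averaging over $t$ gives $\|\bM-\bS\|_{\max}\le2(2\kappa+\kappa^2)(1+\|\bS\|_{\max})$. With Lemma \ref{Lg} and Assumption \ref{A2}, this yields $\|\bM-\bSig_0\|_{\max}=O_p(\omega_n)$. In particular $\tr(\bM)/p=1+O_p(\omega_n)$, and \eqref{r1} follows because $\wh\bSig_0=p\bM/\tr(\bM)$.

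\medskip\noindent{\bf The eigenvalues.}
Put $\bDel=\wh\bSig_0-\bSig_0$ and $\eta=\|\bDel\|_{\max}$. The rest of the proof is deterministic on the event $\eta\le\delta/2$, whose probability tends to one. Since $\|\bDel\|_2\le p\eta$, Weyl's inequality gives $|\wh\lambda_k/\lambda_k-1|\le\eta/\delta$ for $k\le K$. This proves \eqref{r2}, and also $\wh\lambda_K\ge\delta p/2$.

\medskip\noindent{\bf The eigenvectors.}
For large $p$ we have $\lambda_K-\lambda_{K+1}\ge\delta p/2$. Lemma \ref{dk} therefore provides an orthogonal $\bO$ such that $\bV=\bGam_K\bO$ satisfies $\|\wh\bGam_K-\bV\|_2\le C\eta$. Under \eqref{gap}, we instead apply the lemma to each of the $K$ eigenvectors separately, and obtain the same bound with $\bO$ a diagonal matrix of signs.

Let $\bR=\bV^T\bSig_0\bV=\bO^T\bLam_K\bO$. Then $\|\bR^{-1}\|_2$ and $\|\wh\bLam_K^{-1}\|_2$ are at most $C/p$. As $\wh\bLam_K=\wh\bGam_K^T\wh\bSig_0\wh\bGam_K$ and $\|\bSig_0\|_2\le p$,
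\[
\|\wh\bLam_K-\bR\|_2\le\|\bDel\|_2+2p\|\wh\bGam_K-\bV\|_2\le Cp\eta .
\]
Consequently, the matrix
\[
\bB=\wh\bGam_K\wh\bLam_K^{-1}-\bV\bR^{-1}
=(\wh\bGam_K-\bV)\wh\bLam_K^{-1}+\bV\wh\bLam_K^{-1}(\bR-\wh\bLam_K)\bR^{-1}
\]
satisfies $\|\bB\|_2\le C\eta/p$. Subtracting the eigenvalue equations $\wh\bGam_K=\wh\bSig_0\wh\bGam_K\wh\bLam_K^{-1}$ and $\bV=\bSig_0\bV\bR^{-1}$ gives
\[
\wh\bGam_K-\bV=\bDel\wh\bGam_K\wh\bLam_K^{-1}+\bSig_0\bB .
\]
The rows of $\bDel$ and $\bSig_0$ have length at most $\sqrt p\,\eta$ and $C\sqrt p$, respectively. By the Cauchy--Schwarz inequality, every entry on the right is at most $C\eta/\sqrt p$ in absolute value. Together with \eqref{r1}, this proves \eqref{r3} in both forms. \qed

\appendix
\section{Proofs of the Lemmas}

We always apply Lemma \ref{bern} with $L=2\log(np)$, which has order $\log p$ by \eqref{growth}. We apply it to $O(p^2+n)$ sums in all, so the resulting bounds hold simultaneously with probability tending to one.

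\subsection*{Proof of Lemma \ref{Lmu}}

Fix $i$. The variables $x_t=y_{it}-\mu_i$ are i.i.d.\ and symmetric, with $E(x_t^2)=E(\xi_t^2)(\bSig_0)_{ii}\le C$. The function $F(s)=\sum_t\Psi_H(x_t-s)$ is nonincreasing and vanishes at $\wh\mu_i-\mu_i$.

Let $0<s\le1$. The difference $\Psi_H(x-s)-\Psi_H(x)$ is never positive, and it equals $-s$ when $|x|\le H-1$. Since $E\Psi_H(x_t)=0$ by symmetry, Chebyshev's inequality gives, for large $n$ and uniformly in $i$,
\[
E\Psi_H(x_t-s)\le-sP(|x_t|\le H-1)\le-s/2 .
\]
The summands of $F(s)$ are bounded by $H$ and have second moments at most $E(x_t^2)+1$. So Lemma \ref{bern} applies with $v=Cn$ and $b=H$. As $HL=O(\sqrt{nL})$, it gives
\[
F(s)\le-ns/2+C_1\sqrt{nL},
\]
with $C_1$ independent of $s$ and $i$. Choose $s=3C_1\sqrt{L/n}$, which tends to zero. Then $F(s)<0$, and the same argument for $-x_t$ gives $F(-s)>0$. Hence $|\wh\mu_i-\mu_i|<s\le C\omega_n$ for all $i$. \qed

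\subsection*{Proof of Lemma \ref{Lg}}

A standard normal variable has $2k$th moment at most $2^kk!$. By the Cauchy--Schwarz inequality and Assumption \ref{A2}, $E|g_{it}g_{jt}|^k\le k!\,C^k$. Lemma \ref{bern} then gives $\|\bS-\bSig_0\|_{\max}\le C(\sqrt{L/n}+L/n)\le C\omega_n$.

Next let $(\zeta_1,\dots,\zeta_p)^T=\bGam^T\bz_t\sim N(0,\bI)$. For weights $a_j\ge0$, Lemma \ref{bern} with $v=4\sum_ja_j^2$ and $b=2\max_ja_j$ gives
\[
\Big|\sum_ja_j(\zeta_j^2-1)\Big|\le4\Big(L\sum_ja_j^2\Big)^{1/2}+2L\max_ja_j .
\]
The squared norms of $\bz_t$, $\bQ\bg_t$ and $\bg_t$ equal $\sum_ja_j\zeta_j^2$ with $a_j=1$, $a_j=\lambda_j\mathbf 1_{\{j>K\}}$ and $a_j=\lambda_j$. Their means are $p$, $p\sigma$ and $p$. In the first two cases the weights are bounded, so the deviation is at most $C\sqrt{pL}\le Cp\,\omega_n$. In the third the weights sum to $p$, so it is at most $CpL$. \qed

\subsection*{Proof of Lemma \ref{LQ}}

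Let $\bT=E\bh_{12}$. Since $\|\bh_{st}\|_F=1$, we have $E\|\bh_{st}-\bT\|_F^2\le1$. Terms indexed by disjoint pairs are independent, and each pair meets $2n-3$ pairs, itself included. Thus
\begin{equation}\label{var}
E\|\wh\bT-\bT\|_F^2\le(2n-3)\binom n2^{-1}\le\frac4n .
\end{equation}

The vector $\xi_1\bu_1-\xi_2\bu_2$ is rotation invariant and almost surely nonzero, so its direction is uniform. Hence $\bh_{12}$ has the law of $\bg_1\bg_1^T/\|\bg_1\|_2^2$. With i.i.d.\ standard normal $\zeta_j$ and $D=\sum_j\lambda_j\zeta_j^2$, it follows that
\[
\phi_j^T\bT\phi_k=\sqrt{\lambda_j\lambda_k}\,E(\zeta_j\zeta_k/D).
\]
This vanishes for $j\ne k$, by changing the sign of $\zeta_j$. So $\phi_k$ is an eigenvector of $\bT$ with eigenvalue $\theta_k=\lambda_kE(\zeta_k^2/D)$. The Cauchy--Schwarz inequality and $ED=p$ give the first bound below, and $D\ge\delta\sum_j\zeta_j^2$ gives the second:
\[
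\theta_k\ge\frac{\lambda_k(E|\zeta_k|)^2}{ED}\ge\frac{2\delta}{\pi}\quad(k\le K),\qquad
\theta_k\le\frac1{\delta^2}E\frac{\zeta_k^2}{\sum_j\zeta_j^2}=\frac1{\delta^2p}\quad(k>K).
\]
For large $p$, therefore, $\bGam_K$ spans the leading $K$-dimensional eigenspace of $\bT$, with a gap of at least $\delta/2$. Let $\wh\bV$ consist of the $K$ leading eigenvectors of $\wh\bT$. By Lemma \ref{dk} and \eqref{var}, for some orthogonal $\bO$,
\[
\|\wh\bQ-\bQ\|_2\le2\|\wh\bV-\bGam_K\bO\|_2\le C\|\wh\bT-\bT\|_F=O_p(n^{-1/2}).
\]
\qed

\end{document}
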